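\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Fractional damping induces a ladder of stable resonances in the Duffing oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that lowering the order $\alpha$ of a fractional damping term can trigger large oscillations in a strongly damped Duffing oscillator. We prove that it does so at every forcing frequency $\omega$, for almost every damping parameter and forcing amplitude, and we find the order of magnitude of the effect. As $\alpha\to0$, the largest steady amplitude lies between two absolute constants times $\omega\ln(1/\alpha)/\ln\ln(1/\alpha)$. The upper bound holds for all trajectories and all parameter values. The lower bound comes from a ladder of coexisting superharmonic resonances, which are asymptotically stable outside a countable set of values of $\alpha$.
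\end{abstract}

\maketitle

\section{Introduction}

A fractional derivative is a convenient description of damping in materials with memory, since its order $\alpha$ interpolates between a spring ($\alpha=0$) and a viscous damper ($\alpha=1$). The Duffing oscillator is the usual test case for the effect of such a term, and its chaotic and transient motions have been explored in Refs.~\cite{Borowiec,Syta,Transient}. Coccolo, Seoane and Sanju\'an \cite{CSS} found numerically that the fractional order can also induce a resonance. At the forcing frequency $\omega=1$ they observed large oscillations near the forcing amplitude $F=1.5$, which survive a damping parameter $\mu\gtrsim0.6$ provided that $\alpha$ is small. A later numerical study also finds peaks that grow as the order is lowered \cite{Rouaida}. These computations do not tell whether the effect is confined to special parameter values, or how large it can be.

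On the analytical side, the primary and low-order resonances of the fractional oscillator have been approximated by first-order averaging \cite{Shen,Jiang}. For viscous damping, superharmonic resonances were mapped numerically in Ref.~\cite{Parlitz}, and damping thresholds for individual resonances of a parametrically driven oscillator were derived in Ref.~\cite{Bartuccelli}. The problem at fixed $\omega$ requires estimates that are uniform in the order $n$ of the resonance. Indeed, a large oscillation of a hard spring is much faster than the forcing, and its coupling to the forcing is smaller than any power of $1/n$. The main difficulty is to bound this coupling from below.

Here we show that the resonance of order $n$ is present as soon as $\alpha\le n^{-\Lambda n}$, with an absolute constant $\Lambda$. This holds for almost every $(\mu,F)$, however strong the damping and however weak the forcing. We also prove that these resonances are stable, and that no trajectory, periodic or not, can sustain an amplitude of larger order. To our knowledge, neither bound on the amplitude was known.

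Several of our tools are borrowed. The memory is treated through its diffusive representation \cite{Montseny}, and the upper bound uses a truncated formal integral in the manner of Refs.~\cite{Neishtadt,Giorgilli}. For the lower bound we compute at one convenient parameter value and transfer the estimate to almost all others by potential theory. This idea was used for divergent normal forms by P\'erez-Marco \cite{PM}, following Il'yashenko.

Section~\ref{s:model} presents the model and the main theorem, and Sec.~\ref{s:upper} bounds the amplitude from above. The strength of the resonances is estimated in Sec.~\ref{s:mu}. They are constructed in Sec.~\ref{s:F} and shown to be stable in Sec.~\ref{s:stab}. Section~\ref{s:concl} discusses the scope of the results.

\section{Model description}\label{s:model}

We consider the equation of Ref.~\cite{CSS},
\begin{equation}\label{model}
\ddot x+\mu D^\alpha x-x+x^3=F\cos\omega t ,
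\end{equation}
with $\mu,F,\omega>0$ and $0<\alpha\le1/2$. We write the Gr\"unwald--Letnikov derivative in Marchaud's form \cite{Samko},
\begin{equation}\label{marchaud}
D^\alpha x(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{x(t)-x(t-\tau)}{\tau^{1+\alpha}}\,d\tau ,
\end{equation}
so that $D^\alpha e^{\lambda t}=\lambda^\alpha e^{\lambda t}$ for $\operatorname{Re}\lambda\ge0$.

A solution is specified by $x(0)$, $\dot x(0)$ and a bounded measurable history on $t<0$. The zero history gives the Gr\"unwald--Letnikov derivative with lower terminal $0$, and the constant history $x(0)$ gives the Caputo derivative. Two integrations turn Eq.~\eqref{model} into a Volterra equation. Hence the solution is unique and exists as long as $x$ and $\dot x$ stay bounded.

A periodic solution solves Eq.~\eqref{model} on the whole line. We call it asymptotically stable if every uniformly small change of its history and initial data produces a deviation in $(x,\dot x)$ that stays proportionally small and tends to zero.

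We measure the response by the largest steady amplitude
\[
\mathcal A(\alpha)=\sup_{\text{solutions}}\ \limsup_{t\to\infty}|x(t)| ,
\]
and we put
\[
\ell(\alpha)=\frac{\ln(1/\alpha)}{\ln\ln(1/\alpha)},\qquad
\kappa=\frac{\pi}{2K(1/\sqrt2)}\approx0.847 .
\]
Here $K$ is the complete elliptic integral, and $\kappa$ is the frequency of the solution of $u''+u^3=0$ with unit amplitude.

\begin{theorem}\label{main}
There is an absolute constant $\Lambda$ such that the following holds for every $\omega>0$.

(a) For all $\mu,F>0$ and all small $\alpha$, every solution is global and bounded. Moreover, $\mathcal A(\alpha)\le(1+o(1))\,\omega\,\ell(\alpha)/\kappa$ as $\alpha\to0$.

(b) For almost every $(\mu,F)$ there is $n_0$ with the following property. For every odd $n\ge n_0$ and every $0<\alpha\le n^{-\Lambda n}$, Eq.~\eqref{model} has a $2\pi/\omega$-periodic solution
\begin{equation}\label{xn}
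x_n(t)=\frac{n\omega}{\kappa}\left[\cn\!\left(\frac{n\omega}{\kappa}(t-t_n),\frac1{\sqrt2}\right)+O(n^{-2})\right].
\end{equation}

(c) For such $(\mu,F)$ and all $\alpha$ outside a countable set, the solutions $x_n$ can be chosen asymptotically stable.
\end{theorem}

Part (b) applies to all odd $n$ between $n_0$ and $\ell(\alpha)/\Lambda$. Therefore, for almost every $(\mu,F)$,
\begin{equation}\label{law}
\frac{\omega}{\kappa\Lambda}\le\liminf_{\alpha\to0}\frac{\mathcal A(\alpha)}{\ell(\alpha)}\le\limsup_{\alpha\to0}\frac{\mathcal A(\alpha)}{\ell(\alpha)}\le\frac{\omega}{\kappa}.
\end{equation}
Neither bound depends on $\mu$ or $F$. Outside the countable set in (c), at least $(1+o(1))\,\ell(\alpha)/(2\Lambda)$ periodic attractors coexist.

The high resonances are absent for viscous damping with the same $\mu$, $F$ and $\omega$. For $\alpha=1$, the energy balance bounds the root mean square velocity of any periodic solution by $F/(\sqrt2\mu)$, whereas that of $x_n$ is of order $n^2$.

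Below, $C$ and $c$ are positive constants that may depend on $\mu$, $F$, $\omega$ and a fixed tolerance $\delta$. They never depend on $\alpha$, on $n$, or on the amplitude $A$.

\section{Effect of the fractional order on the largest amplitude}\label{s:upper}

We first construct a quantity that the forcing hardly changes at a large amplitude $A$. Let $\epsilon=\omega/A$, $f=F/A^3$, $\beta\in[-1,\mu]$ and
\[
h=\frac{p^2}2+\frac{u^4}4+\frac{\beta u^2}{2A^2}-\lambda u .
\]
Consider the conservative system
\begin{equation}\label{cons}
u'=p,\qquad p'=-\partial_uh+f\cos\varphi,\qquad\varphi'=\epsilon,\qquad\lambda'=0 .
\end{equation}

\begin{lemma}\label{l:J}
Fix $0<\delta<1/2$. There is $\eta\in(0,1/2)$ such that, for large $A$, the region $1-\eta\le(u^4+2p^2)^{1/4}\le1$, $|\lambda|\le\eta$ carries a smooth real function $J(u,p,\varphi,\lambda)$ with two properties. The difference $J-h$ and its first derivatives in $(u,p,\lambda)$ are $O(1/A)$. The derivative of $J$ along Eq.~\eqref{cons} satisfies $|J'|\le A^{-(1-\delta)\kappa A/\omega}$.
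\end{lemma}

\begin{proof}
Near $h=1/4$ we use coordinates $(h,\theta)$, where $\theta$ vanishes at the right turning point and $\theta'=\Omega(h,\lambda)$ when $f=0$. They are analytic, also in $\lambda$ and $\beta/A^2$, and $p\to-p$ corresponds to $\theta\to-\theta$. For $g=\sum g_{lk}e^{i(l\theta+k\varphi)}$ put
\[
\|g\|_\rho=\sum_{l,k}e^{\rho|l|}\sup_{|h-1/4|<\rho,\ |\lambda|<\rho}|g_{lk}| .
\]
Choose $\rho$ so small that, for large $A$, we have $|\Omega|\ge(1-\delta/2)\kappa$ on this complex domain, and the coefficients of $\partial_p$ in the new coordinates have bounded norm.

Let $M=\lfloor(1-\delta/2)\kappa/\epsilon\rfloor-1$ and $J_0=h$. For $1\le j\le M$ define $J_j$, with zero mean, by
\[
(\Omega\partial_\theta+\epsilon\partial_\varphi)J_j=-\cos\varphi\;\partial_pJ_{j-1}.
\]
By induction, $J_{j}$ is even in $(\theta,\varphi)$ and contains only harmonics $|k|\le j$. The right side is then odd, so its mean vanishes. All the other divisors satisfy $|l\Omega+k\epsilon|\ge\epsilon$, by the choice of $M$.

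We reduce $\rho$ by $\rho/(2M+2)$ at each step. Cauchy's estimate gives $\|J_j\|_{\rho/2}\le C(CM/\epsilon)^j$, and hence $f^j\|J_j\|_{\rho/2}\le(C/A)^j$ for $j\ge1$. The sum $J=\sum_{j\le M}f^jJ_j$ thus has the first property. Its derivative is $J'=f^{M+1}\cos\varphi\,\partial_pJ_M$, which is at most $(C/A)^M$. This gives the second property.
\end{proof}

We now include the memory. Define
\[
z(\xi,t)=x(t)-\xi\int_0^\infty e^{-\xi\tau}x(t-\tau)\,d\tau,\qquad
dm=\frac{\sin\pi\alpha}{\pi}\,\xi^{\alpha-1}d\xi .
\]
Then $\dot z=\dot x-\xi z$, and Eq.~\eqref{marchaud} becomes $D^\alpha x=\int_0^\infty z\,dm$. We call $r(t)=(x^4+2\dot x^2)^{1/4}$ the instantaneous amplitude.

\begin{lemma}\label{l:barrier}
Let $\delta$ and $\eta$ be as above, let $\alpha$ be small, and let $A\ge(1+3\delta)\omega\ell(\alpha)/\kappa$. Suppose that $|x|\le A$ on $(-\infty,t_2]$, and that $(1-\eta)A\le r\le A$ and $|z|\le A^2/\xi$ on $[t_1,t_2]$. Then, for any phase of the forcing,
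\begin{equation}\label{barrier}
r(t_2)^4\le r(t_1)^4+CA^3-c\,\alpha A^3(t_2-t_1).
\end{equation}
\end{lemma}

\begin{proof}
Write $D^\alpha x=m_0x-g+R$, where
\[
m_0=\int_0^1dm\le1,\qquad g=\int_0^1(x-z)\,dm,\qquad R=\int_1^\infty z\,dm .
\]
The stored energy $S=\frac12\int_1^\infty z^2dm$ satisfies $\dot S=R\dot x-P$, where $P=\int_1^\infty\xi z^2dm$. Put $\gamma=\alpha A^\alpha$. From $|x-z|\le A$ and $|z|\le\min(2A,A^2/\xi)$ we obtain
\[
|g|\le A,\qquad|\dot g|\le2\alpha A,\qquad|R|\le C\gamma A\ln A,\qquad S\le C\gamma A^2\ln A .
\]

Set $x=Au$, $s=At$, $\beta=\mu m_0-1$ and $\lambda=\mu g/A^3$. This gives Eq.~\eqref{cons}, except that $\lambda$ varies and $p'$ has the extra term $-\mu R/A^3$. Since $\dot x=A^2p$,
\[
\frac d{dt}(A^4J+\mu S)=-\mu P-\mu A^2R\,(\partial_pJ-p)+\mu A\dot g\,\partial_\lambda J+A^5J' .
\]
We have $(1-\delta)(1+3\delta)>1$ and $\ell\ln\ell\sim\ln(1/\alpha)$, so Lemma~\ref{l:J} gives $A^5|J'|\le\alpha$. The right side is therefore $-\mu P+O(\gamma A^2\ln A)$.

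Next, let $I\subset[t_1,t_2]$ have length $1/A$. On $I$ the function $u$ is within $o(1)$ of an arc of a solution of $u''+u^3=0$, with amplitude in $[1-\eta,1]$. Hence $\int_I(x-x_*)^2dt\ge cA$ for every constant $x_*$. For $A\le\xi\le2A$, the identity $\frac d{dt}(x-z)=\xi z$ gives $\|x-x_*\|_{L^2(I)}\le3\|z\|_{L^2(I)}$ for a suitable $x_*$. It follows that
\[
\int_IP\,dt\ge cA\int_A^{2A}\xi\,dm\ge c\gamma A^2 .
\]
Summing over such intervals, the dissipation exceeds the error term by a factor of order $A/\ln A$, up to one incomplete interval that costs $O(\gamma A^2)$. Finally, $A^4J+\mu S=r^4/4+O(A^3)$ and $\gamma\ge\alpha$, which proves Eq.~\eqref{barrier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let a solution exist on $[0,t_0]$. Choose $A$ above the threshold of Lemma~\ref{l:barrier}, above the supremum of the history, and above $2\max_{[0,t_0]}r$. As long as $r\le A$, we have for $t\ge t_0$
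\[
|z(\xi,t)|\le|z(\xi,0)|e^{-\xi t_0}+\frac{A^2}{\sqrt2\,\xi}\le\frac{A^2}\xi ,
\]
if $A$ is large enough. By Eq.~\eqref{barrier}, $r$ cannot rise from $(1-\eta)A$ to $A$. So the solution is global and bounded.

Now let $A=\limsup r$, and take $t_j\to\infty$ with $r(t_j)\to A$. A subsequence of $x(t+t_j)$ converges locally in $C^1$. By dominated convergence in Eq.~\eqref{marchaud}, the limit solves Eq.~\eqref{model} on the whole line, with a shifted forcing phase. It satisfies $r\le r(0)=A$, and hence $|z|\le A^2/\xi$.

Suppose that $A$ is above the threshold, and apply Eq.~\eqref{barrier} to the limit with $t_2=0$. If $r=(1-\eta)A$ at some negative time, the last such time $t_1$ gives a contradiction. Otherwise, letting $t_1\to-\infty$ gives one. Thus $A<(1+3\delta)\omega\ell/\kappa$, and $\delta$ is arbitrary.
\end{proof}

\section{Effect of the damping parameter on the strength of the resonances}\label{s:mu}

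For small $\alpha$, the damping term acts on oscillations almost as a spring of stiffness $\mu$. We therefore study how the resonance of odd order $n\ge3$ depends on the linear stiffness.

The equation $u''+bu+u^3=0$ has the $2\pi$-periodic solution
\[
u_0(s)=\frac{2\sqrt2\,\chi K}{\pi}\cn\!\Big(\frac{2Ks}\pi,\chi\Big)
=4\sqrt2\sum_{j=1,3,5,\dots}\frac{q^j}{1+q^{2j}}\cos js ,
\qquad b=\frac{4K^2}{\pi^2}(1-2\chi^2),
\]
where $K=K(\chi)$ and $q^2$ is the nome of the modulus $\chi$ \cite{DLMF}. Both $u_0$ and $b$ are analytic in the disc $|q|<1$. We have $b(0)=1$, and $b$ has a simple zero at $q_*=e^{-\pi/2}$, where $\chi=1/\sqrt2$.

Let $\langle\cdot,\cdot\rangle$ denote the mean of the product of two functions, without conjugation. Put
\[
y_0=u_0',\qquad L(\sigma)=(\partial_s+\sigma)^2+b+3u_0^2 .
\]
The function $y_0/q$ is a nonzero $\pi$-antiperiodic solution of $L(0)y=0$, also at $q=0$. Both Floquet multipliers over $[0,\pi]$ therefore equal $-1$. In particular, $L(ik/n)$ is invertible on $2\pi$-periodic functions for $0<k<n$.

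We may thus define $2\pi$-periodic functions $u_1,\dots,u_{n-1}$ by
\begin{equation}\label{rec}
L(ik/n)\,u_k=\delta_{k1}-N_k,\qquad N_k=\sum_{\substack{k_1+k_2+k_3=k\\0\le k_1,k_2,k_3<k}}u_{k_1}u_{k_2}u_{k_3}.
\end{equation}
The $2\pi n$-periodic function $\tilde u=\sum_{k<n}a^ke^{iks/n}u_k$ then satisfies
\begin{equation}\label{approx}
\tilde u''+b\tilde u+\tilde u^3=ae^{is/n}+a^ne^{is}N_n+O(a^{n+1}).
\end{equation}
The obstruction to continuing this expansion is the resonant coefficient
\[
c_n(q)=q^{-1}\langle y_0,e^{is}N_n\rangle ,
\]
which is analytic in $|q|<1$.

\begin{lemma}\label{l:cn}
There are absolute constants $q_1\in(q_*,1)$ and $C_1$ such that, for all large odd $n$, we have $|c_n(0)|\ge1$ and $|c_n(q)|\le C_1^n$ for $|q|\le q_1$.
\end{lemma}

\begin{proof}
At $q=0$ we have $u_0=0$. The $u_k$ are constants, and they vanish for even $k$. For odd $k$ write $u_k=(-1)^{(k-1)/2}w_k$. Equation~\eqref{rec} becomes
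\[
(1-k^2/n^2)\,w_k=\delta_{k1}+\sum_{k_1+k_2+k_3=k}w_{k_1}w_{k_2}w_{k_3},
\]
with odd indices. No cancellation can occur, so $w_k\ge1$ and $|N_n|\ge1$. Since $y_0/q=-4\sqrt2\sin s$, we get $|c_n(0)|=2\sqrt2\,|N_n|\ge1$.

For the upper bound we use a complex return map. Fix $q$ with $u_0''(0)\ne0$ and consider
\[
u''+bu+u^3=\zeta e^{i\epsilon s},\qquad u(0)=p,\qquad u'(0)=0,
\]
with $\zeta$, $\epsilon$ and $p-u_0(0)$ small and complex. There is a unique complex time $T$ near $2\pi$ with $u'(T)=0$. This defines an analytic map $(p,\zeta)\mapsto(u(T),\zeta e^{i\epsilon T})$. Energy conservation gives $u(T)=p$ if $\epsilon=0$ or $\zeta=0$. Hence
\[
u(T)=p+O(\epsilon\zeta),\qquad T=T_0(p)+O(\zeta),
\]
where $T_0$ is the unforced period.

The derivative $T_0'(u_0(0))$ is analytic in $q$ wherever $u_0''(0)\ne0$. It is nonzero at $q_*$, where $T_0\propto1/p$. So we can choose a circle $|q|=q_1>q_*$ on which neither $u_0''(0)$ nor $T_0'(u_0(0))$ vanishes. The estimates that follow are uniform on this circle.

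Take $\epsilon=1/n$ and iterate the map $n$ times from $(p,\zeta)$. The iterates satisfy $|\zeta_j|\le C|\zeta|$ and $|p_j-p|\le C|\zeta|$, with $C$ independent of $n$. The mean of the $n$ return times is therefore $T_0(p)+O(\zeta)$. By Rouch\'e's theorem it equals $2\pi$ for exactly one $p=p(\zeta)$ near $u_0(0)$, which is analytic on a disc $|\zeta|\le c$ independent of $n$. For this choice, $\Psi(\zeta)=p_n-p(\zeta)$ is analytic and bounded by $C$ on the same disc.

We now compute $\Psi$ for fixed $n$ as $a\to0$. The function $\tilde u$ has a critical point $s_0=O(a)$. Put $\zeta=ae^{is_0/n}=a+O(a^2)$. By Eq.~\eqref{approx}, the exact solution with the data of $\tilde u$ at $s_0$ has mean return time $2\pi+O(a^n)$. It follows that $p(\zeta)=\tilde u(s_0)+O(a^n)$.

The exact solution that starts from $p(\zeta)$ at $s_0$ thus equals $\tilde u+a^ny+O(a^{n+1})$, where $L(0)y=-e^{is}N_n$. Multiplying this equation by $y_0$ and integrating over $[0,2\pi n]$ gives
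\[
u_0''(0)\,[y(2\pi n)-y(0)]=2\pi n\,q\,c_n .
\]
Since $\tilde u$ is periodic, we conclude that
\[
\Psi(\zeta)=\frac{2\pi n\,q\,c_n}{u_0''(0)}\,\zeta^n+O(\zeta^{n+1}).
\]
Cauchy's estimate gives $|c_n|\le C_1^n$ on the circle. The maximum principle extends this bound to the disc.
\end{proof}

The lower bound at $q=0$ must now be carried to the physical values of $q$, which are close to $q_*$. We use the following variant of Cartan's minimum modulus estimate.

\begin{lemma}\label{l:cartan}
Let $\Phi$ be analytic in the unit disc, with $|\Phi|\le1$ and $|\Phi(0)|\ge e^{-M}$. Let $0<\rho,\eta<1$. For all $w\in[-\rho,\rho]$ outside a set of measure at most $4\eta$,
\[
\ln|\Phi(w)|\ge-\frac{2M}{1-\sqrt\rho}-\frac{2M\ln(2/\eta)}{\ln(1/\rho)} .
\]
\end{lemma}

\begin{proof}
Write $\Phi=\Pi\,\Phi_1$, where $\Pi$ is the Blaschke product over the zeros $w_1,\dots,w_m$ in $|w|<\sqrt\rho$. Then $|\Phi_1|\le1$ and $|\Phi_1(0)|\ge e^{-M}$. Also $e^{-M}\le|\Pi(0)|\le\rho^{m/2}$, so $m\le2M/\ln(1/\rho)$. Harnack's inequality for $-\ln|\Phi_1|$ in the disc $|w|<\sqrt\rho$ gives the first term.

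For the second term, note that $|\Pi(w)|\ge2^{-m}\prod|w-w_j|$. P\'olya's theorem \cite{Polya} states that a monic polynomial of degree $m\ge1$ has modulus at most $\eta^m$ on a real set of measure at most $4\eta$. Outside that set, $|\Pi|\ge(\eta/2)^m$.
\end{proof}

From now on, $q$ is the point near $q_*$ at which
\begin{equation}\label{b}
b(q)=\frac{\mu-1}{(n\omega)^2}.
\end{equation}
Apply Lemma~\ref{l:cartan} to $\Phi(w)=C_1^{-n}c_n(q_1w)$, with a fixed $\rho\in(q_*/q_1,1)$ and $\eta=n^{-4}$. There is an absolute constant $\Lambda_1$ such that
\begin{equation}\label{cnlow}
|c_n(q)|\ge n^{-\Lambda_1n}
\end{equation}
outside a set of $q$ of measure $O(n^{-4})$. By Eq.~\eqref{b}, the exceptional $\mu$ in any bounded interval have measure $O(n^{-2})$. The Borel--Cantelli lemma shows that, for almost every $\mu$, Eq.~\eqref{cnlow} holds for all large odd $n$.

\section{Effect of the forcing amplitude and birth of the resonances}\label{s:F}

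Let $n$ be large and odd, and let $0\le\alpha\le n^{-10}$. We set $x=n\omega\,u(s)$ and $s=n(\omega t-\phi)$, where the phase $\phi$ is to be determined. Equation~\eqref{model} becomes
\begin{equation}\label{scaled}
u''+bu+u^3+\hat\mu Eu=f\cos(s/n+\phi),\qquad\hat\mu=\frac{\mu}{(n\omega)^2},\quad f=\frac F{(n\omega)^3},
\end{equation}
where $E$ multiplies $e^{iks/n}$ by $(ik\omega)^\alpha-1$.

Let $X$ and $Y$ be the spaces of series $v=\sum_{k\ \rm odd}v_ke^{iks/n}$ with the norms
\[
\|v\|_X=\sum|v_k|,\qquad\|v\|_Y=\sum(1+|k|/n)^2|v_k| .
\]
A product of three elements of $X$ lies in $X$, with norm at most the product of the norms. As operators from $Y$ to $X$, we have $\|E\|\le C\alpha\ln n$ and $\|\partial_\alpha E\|\le C\ln n$.

\subsection{The linear problem}

The operator $L(\sigma)$ preserves each class of harmonics $k$ modulo $2n$, and both norms are additive over the classes. The class $k\equiv n$ consists of the $\pi$-antiperiodic functions, and we call it resonant. Every other class is obtained from it by multiplication by $e^{i\nu s}$, with $2/n\le|\nu|\le1-1/n$. On that class, $L(\sigma)$ is conjugate to $L(\sigma+i\nu)$ on the resonant class. The classes $k\equiv\pm1$, which contain the forcing, have $|\nu|=1-1/n$.

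On the resonant class, $L(\sigma):Y\to X$ is Fredholm of index zero. It is invertible unless $\sigma\in2i\mathbb Z$. For $b=0$ we have $L(0)u_0=-2y_0'$, so a second solution of $L(0)y=0$ is $sy_0+u_0$. This function is not antiperiodic, and the kernel is spanned by $y_0$. Since $L(0)$ is symmetric, the bordered problem
\begin{equation}\label{border}
L(\sigma)v-By_0=\psi,\qquad\langle v,y_0\rangle\ \text{prescribed},
\end{equation}
has a unique solution $(v,B)$, with uniform bounds for small $b$ and $\sigma$.

For $\psi=0$ and $\langle v,y_0\rangle=\langle y_0,y_0\rangle$, we denote this solution by $(y^0,\Delta^0)$ and expand it in $\sigma$. The first order gives $L(0)y_1=-2y_0'$. The second order gives the coefficient $\langle y_0,y_0+2y_1'\rangle/\langle y_0,y_0\rangle$ of $\sigma^2$ in $\Delta^0$. Hence
\begin{equation}\label{y0}
y^0=y_0+\sigma y_1+O(\sigma^2),\qquad y_1=u_0+O(b),\qquad\Delta^0=(3+O(b))\sigma^2+O(\sigma^3).
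\end{equation}
If $(v,B)$ solves Eq.~\eqref{border}, then $L(\sigma)^{-1}\psi=v-By^0/\Delta^0$ for small $\sigma\neq0$. Together with compactness away from $\sigma=0$, this gives, on the resonant class,
\begin{equation}\label{res}
\|L(\sigma)^{-1}\|_{X\to Y}\le C(1+|\sigma|^{-2})\qquad\text{for bounded }\sigma\text{ with }|\operatorname{Im}\sigma|\le1 .
\end{equation}

Consequently, for $|\sigma|\le1/(2n)$, Eq.~\eqref{border} with $\langle v,y_0\rangle=0$ has a unique solution $v=G(\sigma)\psi$ for every $\psi\in X$. It satisfies
\begin{equation}\label{G}
\|G\|_{X\to Y}\le Cn^2,\qquad\|G\|_{X\to Y}\le C\ \text{ on the classes }k\equiv\pm1,\qquad|B|\le C\|\psi\|_X .
\end{equation}

\subsection{The resonant solutions}

We put $u=u_0+v$ and make a Lyapunov--Schmidt reduction,
\begin{equation}\label{LS}
L(0)v-By_0=a_+e^{is/n}+a_-e^{-is/n}-3u_0v^2-v^3-\hat\mu E(u_0+v),\qquad\langle v,y_0\rangle=0 ,
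\end{equation}
with $a_\pm=fe^{\pm i\phi}/2$. By Eq.~\eqref{G}, this is a contraction on a ball $\|v\|_Y\le cn^{-2}$ for all complex $|a_\pm|\le c_0n^{-2}$, if $c$ and then $c_0$ are small. The solution is analytic in $(a_+,a_-,\alpha)$, it is real for real $f$ and $\phi$, and $|B|\le1$. Every zero of $B(\phi,\alpha)$ gives a solution of Eq.~\eqref{scaled}.

At the physical value $f=O(n^{-3})$, Eq.~\eqref{G} gives the sharper estimate
\begin{equation}\label{v}
v=v^{(1)}+O(n^{-4}),\qquad v^{(1)}=G(0)f\cos(s/n+\phi)=O(n^{-3}),
\end{equation}
where $v^{(1)}$ lies in the classes $k\equiv\pm1$. In particular, multiplication by $W=6u_0v+3v^2$ has norm $O(n^{-3})$ on $X$.

Let $\mathcal H$ multiply the $k$th harmonic by $i\sgn k$, and let $\hat u_j$ be the coefficient of $e^{ijs}$ in $u_0$. Define, at $b=0$,
\[
d=\pi\,\frac{\langle y_0,\mathcal Hu_0\rangle}{\langle y_0,y_0\rangle}=\pi\,\frac{\sum|j||\hat u_j|^2}{\sum j^2|\hat u_j|^2}>0 .
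\]
Differentiating Eq.~\eqref{LS} in $\alpha$ gives $\|\partial_\alpha v\|_Y\le Cn^2\hat\mu\ln n$. Pairing the differentiated equation with $y_0$ then gives
\[
\langle y_0,y_0\rangle\,\partial_\alpha B=\hat\mu\langle y_0,(\partial_\alpha E)u_0\rangle+O(\hat\mu\,n^{-1}\ln n).
\]
Up to a negligible error, $\partial_\alpha E$ has the symbol $\ln|k\omega|+\frac{i\pi}2\sgn k$, and the even part contributes nothing. Therefore, uniformly in $\phi$ and $\alpha$,
\begin{equation}\label{Balpha}
\partial_\alpha B=\hat\mu\,(d/2+o(1)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Fix $\mu$ such that Eq.~\eqref{cnlow} holds for all large odd $n$.

First take $\alpha=0$ and $a_-=0$ in Eq.~\eqref{LS}, and expand in $a_+$. For $0<k<n$, the terms of order $a_+^k$ are $e^{iks/n}$ times $2\pi$-periodic functions, so they are orthogonal to $y_0$. They do not contribute to $B$, and they reproduce the recursion \eqref{rec}. At order $n$ we find
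\[
B=\frac{q\,c_n}{\langle y_0,y_0\rangle}\,a_+^n+O(a_+^{n+1}).
\]

Now consider, at $\alpha=0$, the Fourier coefficient
\[
B_n(f)=\frac1{2\pi}\int_0^{2\pi}B(\phi,0)\,e^{-in\phi}\,d\phi .
\]
It collects the monomials $a_+^{n+j}a_-^j$. It is analytic and bounded by $1$ for $|f|\le c_0n^{-2}$, and its leading term is $(f/2)^nq\,c_n/\langle y_0,y_0\rangle$.

By the maximum principle and Eq.~\eqref{cnlow}, the function $\Phi(w)=w^{-n}B_n(c_0n^{-2}w)$ satisfies the hypotheses of Lemma~\ref{l:cartan} with $M=(\Lambda_1+3)\,n\ln n$. Take $\rho=n^{-1/2}$ and $\eta=n^{-3}$. For large $n$, the lemma gives $|\Phi(w)|\ge e^{-16M}$ outside a set of measure $4n^{-3}$.

The physical point is $w=F/(c_0\omega^3n)$. The exceptional $F$ in any bounded interval thus have measure $O(n^{-2})$. By the Borel--Cantelli lemma, for almost every $F$ and all large odd $n$,
\[
|B_n(f)|\ge|w|^ne^{-16M}\ge n^{-\Lambda n},\qquad\Lambda=16\Lambda_1+50 .
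\]
By Fubini's theorem, this holds for almost every pair $(\mu,F)$.

The reflection $s\to-s$ shows that $B(\phi,0)$ is odd in $\phi$. Hence $\max B(\cdot,0)=-\min B(\cdot,0)\ge n^{-\Lambda n}$. By Eq.~\eqref{Balpha}, $|B(\phi,\alpha)-B(\phi,0)|<\alpha$. So $B(\cdot,\alpha)$ changes sign whenever $0<\alpha\le n^{-\Lambda n}$, and it has a zero.

The resulting solution has the form \eqref{xn}, by Eq.~\eqref{v} and because $u_0=\kappa^{-1}\cn(s/\kappa,1/\sqrt2)+O(n^{-2})$.
\end{proof}

\section{Stability of the resonant oscillations}\label{s:stab}

By Eq.~\eqref{Balpha}, the set $B=0$ is locally an analytic graph $\alpha=\alpha(\phi)$. Multiple zeros of $B(\cdot,\alpha)$ occur only at critical values of these graphs, and there are countably many such values. We exclude them for all $n$. Since $B$ is periodic in $\phi$ and changes sign, we can then choose a zero with $\partial_\phi B<0$. Let $x_n$ be the corresponding solution.

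The linearization about $x_n$ has coefficients of period $\pi/\omega$. A Floquet solution whose multiplier has modulus at least $1$ can be written as $e^{\sigma s}y(s)$, with $y$ antiperiodic over $[0,\pi n]$ and
\begin{equation}\label{strip}
\operatorname{Re}\sigma\ge0,\qquad|\operatorname{Im}\sigma|\le1/n .
\end{equation}
The equation itself shows that $y\in Y$. It reads $\mathcal L(\sigma)y=0$, where
\[
\mathcal L(\sigma)=L(\sigma)+W+\hat\mu E(\sigma),
\]
and $E(\sigma)$ has the symbol $[\omega(ik+n\sigma)]^\alpha-1$.

\begin{lemma}\label{l:floquet}
For large $n$, the operator $\mathcal L(\sigma)$ is injective throughout the region \eqref{strip}.
\end{lemma}

\begin{proof}
If $\operatorname{Re}\sigma$ exceeds a fixed constant, the term $(\partial_s+\sigma)^2$ dominates all the others, and a Neumann series applies.

Next let $\sigma$ be bounded, with $|\sigma|\ge1/(2n)$. By Eq.~\eqref{res}, the norm of $L(\sigma)^{-1}$ is $O(n^2)$, and it is $O(1)$ on the classes $k\equiv\pm1$. The operator $E(\sigma)$ is $O(1)$ on the two harmonics $k=\pm1$, and $O(\alpha\ln n)$ on the rest. Hence $L(\sigma)^{-1}(W+\hat\mu E(\sigma))=O(1/n)$, and $\mathcal L(\sigma)$ is invertible.

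It remains to treat the disc $|\sigma|\le1/(2n)$. On the whole disc, $E(\sigma)$ is analytic and has norm $O(\alpha\ln n)$. By Eq.~\eqref{G}, the problem
\[
\mathcal L(\sigma)y=\Delta(\sigma)y_0,\qquad\langle y,y_0\rangle=\langle y_0,y_0\rangle
\]
has a unique solution, analytic in $\sigma$. The operator $\mathcal L(\sigma)$ has a kernel exactly when $\Delta(\sigma)=0$.

We have $y-y^0=-G(\sigma)(W+\hat\mu E(\sigma))y$. By Eq.~\eqref{v}, $Wy^0$ is the sum of an $O(n^{-3})$ term in the classes $k\equiv\pm1$ and an $O(n^{-4})$ remainder. Equations~\eqref{y0} and \eqref{G} therefore give
\begin{equation}\label{yfull}
y=y_0+\sigma u_0+O(n^{-2}),\qquad\Delta=3\sigma^2+O(n^{-3}).
\end{equation}
By Rouch\'e's theorem, $\Delta$ has exactly two zeros $\sigma_1,\sigma_2$ in the disc. They are real or complex conjugate, since $\Delta$ is real on the real axis.

To find their sum, we use that the transpose of $L(-\sigma)+W$ with respect to $\langle\cdot,\cdot\rangle$ is $L(\sigma)+W$. Thus
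\[
[\Delta(\sigma)-\Delta(-\sigma)]\,\langle y_0,y_0\rangle=\hat\mu\,\big\langle y(-\sigma),[E(\sigma)-E(-\sigma)^{\mathsf T}]\,y(\sigma)\big\rangle .
\]
The operator in brackets has the symbol $\zeta^\alpha-(-\zeta)^\alpha$, with $\zeta=\omega(ik+n\sigma)$. It equals $\pi\alpha\mathcal H+O(\alpha^2\ln n)$. Since $\mathcal H$ is antisymmetric, Eq.~\eqref{yfull} gives
\[
\Delta(\sigma)-\Delta(-\sigma)=\hat\mu\alpha\,[2d\sigma+O(n^{-2})].
\]
On the circle $|\sigma|=1/(2n)$, the function $\ln[\Delta/(3\sigma^2)]$ is single valued. The argument principle, an integration by parts and the substitution $\sigma\to-\sigma$ now yield
\[
\sigma_1+\sigma_2=-\frac1{4\pi i}\oint\ln\frac{\Delta(\sigma)}{\Delta(-\sigma)}\,d\sigma=-\frac{d\,\hat\mu\alpha}3\,(1+O(1/n))<0 .
\]

Finally, differentiate Eq.~\eqref{scaled} in $s$ and Eq.~\eqref{LS} in $\phi$. Eliminating the forcing gives
\[
\mathcal L(0)\Big(u'-\frac{\partial_\phi v}n\Big)=-\frac{\partial_\phi B}n\,y_0 .
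\]
Since $\langle\partial_\phi v,y_0\rangle=0$, we obtain $\Delta(0)=-(1+o(1))\,\partial_\phi B/n>0$. Also $\Delta(\pm1/(2n))>0$, so real zeros must have the same sign. In either case, both zeros have negative real part.
\end{proof}

The memory decays only algebraically, so the passage from linear to nonlinear stability needs an argument. We use the theorem of Bochner and Phillips \cite{BP}. It states that if an absolutely convergent Fourier series with values in a Banach algebra is invertible at every point, then its inverse also has an absolutely convergent Fourier series.

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Here $n$ and $\alpha$ are fixed, and the constants may depend on them. The deviation $y=x-x_n$ satisfies, for $t>0$,
\[
\mathcal My:=\ddot y+\mu D^\alpha y+(3x_n^2-1)y=-3x_ny^2-y^3 .
\]
Let $T=\pi/\omega$. Let $Z$ be the space of functions that vanish for $t<0$ and whose $L^1$ norms on the intervals $[jT,(j+1)T]$ tend to zero, normed by the supremum of these norms. Put $e(t)=te^{-t}$ for $t>0$, and $e(t)=0$ otherwise. For $\psi\in Z$, the convolution $e*\psi$ and its derivative are bounded by $C\|\psi\|_Z$ and tend to zero.

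Equation~\eqref{marchaud} gives $|D^\alpha e(t)|\le C(1+t)^{-1-\alpha}$. Therefore $\mathcal M(e*\psi)=\psi+\mathcal K\psi$, where $\mathcal K$ is a causal integral operator that commutes with translation by $T$. Its blocks $K_j$, $j\ge0$, act on $L^1(0,T)$. They are compact, being sums of convolutions followed by bounded multiplications, and $\sum\|K_j\|<\infty$.

Consider the symbol $I+\sum_j\zeta^jK_j$ for $|\zeta|\le1$. At $\zeta=0$ it is the identity plus a Volterra operator, so it is invertible. For $\zeta\ne0$, a null vector extends to the line by $\psi(t+T)=\psi(t)/\zeta$. Then $e*\psi$ is a nonzero Floquet solution with multiplier $1/\zeta$, which Lemma~\ref{l:floquet} excludes.

By the Fredholm alternative, the symbol is invertible on the closed disc. Its inverse is analytic in the disc and, by the Bochner--Phillips theorem, has absolutely summable coefficients. Hence $(I+\mathcal K)^{-1}$ is bounded on $Z$.

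Now let the history and the initial data be perturbed by at most $\varepsilon$. Let $y^\flat$ equal the perturbation of the history for $t<0$. For $t\ge0$, let it be a smooth, compactly supported function of size $O(\varepsilon)$ with the given initial data. Then $|\mathcal My^\flat|\le C\varepsilon t^{-\alpha}$ for $t>0$. With $y=y^\flat+e*\psi$, the equation becomes
\[
\psi=-(I+\mathcal K)^{-1}\big[\mathcal My^\flat+3x_ny^2+y^3\big]_{t>0}.
\]
For small $\varepsilon$, this is a contraction on a ball of radius $C\varepsilon$ in $Z$. Thus $y$ and $\dot y$ remain $O(\varepsilon)$ and tend to zero.
\end{proof}

\section{Conclusions and discussion}\label{s:concl}

We have proved that resonance induced by the fractional order is a generic property of the Duffing oscillator. It requires neither a special forcing amplitude nor a restriction on the damping parameter. As $\alpha$ decreases, the damping term behaves more and more like a spring, and stable superharmonic resonances of unbounded order appear. The resonance of order $n$ has amplitude close to $n\omega/\kappa$. The largest steady amplitude therefore diverges, at the rate $\ln(1/\alpha)/\ln\ln(1/\alpha)$ given in Eq.~\eqref{law}.

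The results have three limitations. First, the two constants in Eq.~\eqref{law} do not match, and we do not know whether $\mathcal A/\ell$ converges. Second, the lower bound is asymptotic and omits a null set of parameters. It does not certify the particular period-three and aperiodic peaks computed in Ref.~\cite{CSS} at $\alpha=0.1$ and $\alpha=0.3$. Third, we have not estimated the basins of attraction, so we do not claim that a prescribed history, such as the zero history, leads to the highest resonance. An asymptotic formula for $c_n(q_*)$ would be a natural next step toward the exact constant and the removal of the exceptional set.

\end{document}
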